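\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cExt}{\mathcal{E}xt}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bk}{{\boldsymbol k}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\hh}{h}

\begin{document}

\begin{abstract}
We give an elementary proof of Faenzi's theorem on the existence of simple
special Ulrich bundles of rank $2$ on possibly singular K3 surfaces, using no
moduli or deformation theory of sheaves.
\end{abstract}

\title{Ulrich bundles on K3 surfaces by moving points}
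\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ulrich bundles, K3 surfaces, Cayley--Bacharach property}
\subjclass[2020]{14J60; 14J28; 13C14}

\maketitle

A vector bundle $\cE$ on a projective surface $X$ with a very ample divisor $H$
is called Ulrich when neither $\cE(-H)$ nor $\cE(-2H)$ has any cohomology.
The question of the existence of Ulrich sheaves was raised in \cite{ESW}; see
\cite{Bea} for a survey. According to the recent preprint \cite{Ang}, some
smooth polarized surfaces have none.

For K3 surfaces the answer is positive, already in rank $2$. This was shown for
smooth quartics in \cite{CKM}, and under a condition on the Clifford index of
cubic sections in \cite{AFO}. Both papers rely on the Brill--Noether theory of
curves on the surface. For Picard number one there is also an approach through
Bridgeland stability, cf.\ \cite{CNY}.

The general case is due to Faenzi \cite{Fae}, whose method was carried over to
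other regular surfaces in \cite{Cas}. He modifies an auxiliary simple bundle at
a point and deforms the result. This requires the moduli space of simple
sheaves \cite{AK} and Mukai's theorem on its smoothness \cite{Muk}, adapted to
singular surfaces. To see that the general deformation is locally free, he then
uses either a theorem of Artamkin \cite{Art} or a dimension count for the family
of double duals.

\medskip

In this note we derive Faenzi's theorem from Bertini's theorem, Serre duality
and the Jacobian criterion. We only move finitely many smooth points of $X$, and
the bundle comes from a single application of Serre's construction at the end.

\medskip

Here is the setting. The base field $\bk$ is algebraically closed, of any
characteristic. The surface $X$ is projective and integral, its dualizing sheaf
$\omega_X$ is trivial, and $\HH^1(\cO_X)=0$. It need not be normal, and $X_\sm$
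stands for its smooth locus. We let $H$ be any very ample divisor on $X$ and
define $g$ by $\hh^0(\cO_X(H))=g+1$. Global sections of $\cO_X(2H)$ and
$\cO_X(3H)$ will be called \textit{quadrics} and \textit{cubics}. Finite subsets
of $X$ carry the reduced scheme structure. A sheaf is \textit{simple} if its
endomorphism algebra is $\bk$.

\begin{thm}[Faenzi] \label{main}
Every such pair $(X,H)$ carries a vector bundle $\cE$ of rank $2$ with
$\det(\cE)\simeq\cO_X(3H)$ which is Ulrich and simple.
\end{thm}

The plan is as follows. We look for a set of $2H^2+g+3$ points which has the
Cayley--Bacharach property for cubics and lies on no quadric. The $2H^2$ points
of a complete intersection $\Gamma$ of a hyperplane and a quadric have the first
property. Adding a set $Z$ of $g+3$ general points, we gain the second property
and lose the first. A tangent space computation then shows that we can have
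both, by moving the points of $\Gamma$ while $Z$ stays fixed. The vanishing used
in this computation also makes the resulting bundle simple.

The reduction to a set of points on no quadric is the one used for quartics in
\cite{CKM}, and the tangent space computation is that of Terracini's lemma
\cite{Ter}. What we add is the choice of $\Gamma\cup Z$ as a starting point.
Remark~\ref{compare} explains how this relates to the smoothing of sheaves in
\cite{Art,Fae}.

\medskip

We begin by setting up duality and the complete intersection. The dualizing
sheaf of a projective variety satisfies Serre's condition $S_2$, cf.\
\cite[Corollary 5.69]{KM}. Hence our surface is Cohen--Macaulay, and Serre
duality \cite[Theorem III.7.6]{Har} gives functorial isomorphisms
$\Ext^i_X(\cF,\cO_X)\simeq\HH^{2-i}(\cF)^*$ for all coherent sheaves $\cF$.

By Bertini's theorem, which holds in all characteristics for very ample systems
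(cf.\ \cite[\S I.6]{Jou}), a general $\ell\in\HH^0(\cO_X(H))$ defines an
integral curve $C$, and a general quadric $q$ cuts $C$ transversally in a set
$\Gamma$ of $n=2H^2$ smooth points of $C$. At each of these points $\ell$ and
$q$ generate the maximal ideal, so $\Gamma\subset X_\sm$ and we have the Koszul
resolution:
\begin{equation}\label{koszul}
0\to\cO_X\to\cO_X(H)\oplus\cO_X(2H)\to\cI_\Gamma(3H)\to0.
\end{equation}

From $\HH^0(\cO_C)=\bk$ and $\HH^1(\cO_X)=0$ we get $\HH^1(\cO_X(-H))=0$. By
duality, $\chi(\cO_X)=2$ and $\chi(\cO_X(H))=g+1$. Twisting \eqref{koszul} by
$-H$, we therefore find:
\begin{equation}\label{numbers}
\hh^0(\cI_\Gamma(2H))=g+2,\qquad
\chi(\cO_X(-H))+\chi(\cI_\Gamma(2H))=g+3.
\end{equation}

\medskip

Put $V=\HH^0(\cO_X(3H))^*$. Evaluation of cubics at a point $x\in X$ determines
a line $L_x\subset V$. We say that a finite set $W\subset X_\sm$ is
\textit{Cayley--Bacharach} if there are vectors $v_x\in L_x$, for $x\in W$,
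which are all non-zero and add up to zero. The first lemma is the classical
Serre construction, cf.\ \cite{GH} and \cite[Theorem 5.1.1]{HL}. We include the
proof because $X$ may be singular.

\begin{lem}\label{serre}
A finite set $W\subset X_\sm$ is Cayley--Bacharach if and only if there is an
exact sequence, with $\cE$ locally free:
\begin{equation}\label{ext}
0\to\cO_X\xrightarrow{\,s\,}\cE\xrightarrow{\,\rho\,}\cI_W(3H)\to0.
\end{equation}
In this case the section $s$ vanishes on $W$.
\end{lem}

\begin{proof}
The sequence $0\to\cI_W(3H)\to\cO_X(3H)\to\cO_W(3H)\to0$ induces an exact
sequence:
\[
\Ext^1_X(\cI_W(3H),\cO_X)\xrightarrow{\,\delta\,}
\Ext^2_X(\cO_W(3H),\cO_X)\to\Ext^2_X(\cO_X(3H),\cO_X).
\]
Serre duality identifies the second map with the sum
$\bigoplus_{x\in W}L_x\to V$. So the families $(v_x)$ with sum zero are exactly
the elements $\delta(e)$, where $e$ is the class of an extension \eqref{ext}
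with $\cE$ coherent.

Such an $\cE$ is locally free away from $W$. Let $(R,\fm)$ be the local ring of
$X$ at $x\in W$, which is regular of dimension $2$. Since
$\cExt^i_X(\cO_W,\cO_X)=0$ for $i<2$, the target of $\delta$ is computed
locally, and $v_x$ is the image of the germ $e_x$ under
$\Ext^1_R(\fm,R)\simeq\Ext^2_R(\bk,R)\simeq\bk$. If $v_x=0$, then
$\cE_x\simeq R\oplus\fm$ is not free. If $v_x\ne0$, then $e_x$ is a non-zero
multiple of the class of the Koszul extension $0\to R\to R^2\to\fm\to0$, so
$\cE_x$ is free and $s\in\fm\cE_x$.
\end{proof}

In particular $\Gamma$ is Cayley--Bacharach, by \eqref{koszul}. Next we choose
the extra points.

\begin{lem}\label{points}
Let $Z=\{z_1,\ldots,z_{g+3}\}$ be a general set of $g+3$ points of
$X_\sm\setminus C$, and put $Z_j=Z\setminus\{z_j\}$. Then, for every $j$:
\[
\HH^0(\cI_\Gamma\cI_{Z_j}(2H))=0,\qquad
\HH^0(\cI_\Gamma^2\cI_{Z_j}(3H))=0.
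\]
\end{lem}

\begin{proof}
As $X$ is integral, a general point imposes a non-trivial condition on any given
non-zero space of quadrics. By \eqref{numbers}, no non-zero quadric through
$\Gamma$ vanishes at the $g+2$ general points of $Z_j$. This is the first
assertion.

Let $f\in\HH^0(\cI_\Gamma^2\cI_{Z_j}(3H))$. Its restriction to the integral
curve $C$ is a section of a line bundle of degree $3H^2$ which vanishes on the
divisor $2\Gamma$, of degree $4H^2$. Hence $f|_C=0$, that is, $f=\ell f'$ for a
quadric $f'$. Now $\ell$ vanishes to order exactly one at the points of $\Gamma$
and does not vanish at any point of $Z$. So $f'$ vanishes on $\Gamma\cup Z_j$,
and $f'=0$ by the first assertion.
\end{proof}

From now on $Z$ is fixed, and we move $\Gamma$.

\begin{lem}\label{move}
There is a Cayley--Bacharach set $W\subset X_\sm$ of $n+g+3$ points such that:
\begin{equation}\label{vanish}
\HH^0(\cI_W(2H))=0,\qquad \HH^0(\cI_W^2(3H))=0.
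\end{equation}
\end{lem}

\begin{proof}
Let $Y\subset V$ be the union of the punctured lines $L_x\setminus\{0\}$, for
$x\in X_\sm$. This is the cone, without its vertex, over $X_\sm$ embedded by
$|3H|$, so it is a smooth threefold. For $v\in Y$ lying over $x$, we observe
that:
\begin{equation}\label{tangent}
\text{the annihilator of $T_vY\subset V$ is $\HH^0(\cI_x^2(3H))$.}
\end{equation}
Indeed, trivialize $\cO_X(3H)$ near $x$. Points of $Y$ become pairs
$(y,\lambda)$ with $y$ near $x$ and $\lambda\in\bk\setminus\{0\}$, and a cubic
$f$, seen as a linear form on $V$, restricts to the function $\lambda f(y)$.
Its differential $f\,d\lambda+\lambda\,df$ is zero at $v$ exactly when $f$ and
$df$ both vanish at $x$.

Let $U\subset Y^n$ consist of the tuples $v=(v_1,\ldots,v_n)$ lying over
distinct points $x_1,\ldots,x_n\notin Z$ such that
$W_v=\{x_1,\ldots,x_n\}\cup Z$ satisfies \eqref{vanish}. This set is open, since
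\eqref{vanish} says that two maps of vector bundles are injective at $v$: the
evaluation of quadrics and the evaluation of $1$-jets of cubics at the points of
$W_v$. As $\Gamma$ is Cayley--Bacharach, there is
$u=(u_1,\ldots,u_n)\in Y^n$ lying over the points of $\Gamma$ with
$\sum u_i=0$. By Lemma~\ref{points}, $u$ belongs to $U$.

Choose a generator $w_j$ of each $L_{z_j}$ and consider the morphism:
\[
\Phi:U\times\mathbb A^{g+3}\to V,\qquad
\Phi(v,t)=\sum_{i=1}^n v_i+\sum_{j=1}^{g+3}t_jw_j.
\]
The fibre $S=\Phi^{-1}(0)$ contains $o=(u,0)$. It suffices to find a point
$(v,t)\in S$ with all the $t_j$ non-zero, for then $W=W_v$ is as required.

Fix $j$ and restrict $\Phi$ to the smooth hypersurface $\{t_j=0\}$. The image of
the differential at $o$ of this restriction is:
\[
\sum_{i=1}^n T_{u_i}Y+\sum_{z\in Z_j}L_z\ \subset\ V.
\]
By \eqref{tangent}, its annihilator is $\HH^0(\cI_\Gamma^2\cI_{Z_j}(3H))$, which
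is zero by Lemma~\ref{points}. So the restriction, and a fortiori $\Phi$ itself,
has surjective differential at $o$. By the Jacobian criterion, $S$ and
$S\cap\{t_j=0\}$ are smooth at $o$, and:
\[
\dim_o(S\cap\{t_j=0\})=\dim_o(S)-1.
\]
Thus the irreducible component of $S$ through $o$ lies in none of the
hypersurfaces $\{t_j=0\}$. Being irreducible, it does not lie in their union.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $W$ as in Lemma~\ref{move} and let $\cE$ be a vector bundle fitting into
\eqref{ext}, as given by Lemma~\ref{serre}. Since $W$ is a finite set of smooth
points of a surface, maps between vector bundles extend uniquely across $W$.
In particular $\det(\cE)\simeq\cO_X(3H)$, as this holds on $X\setminus W$. So
$\cE^*\simeq\cE(-3H)$, and Serre duality reads:
\begin{equation}\label{dual}
\HH^i(\cE(-2H))\simeq\HH^{2-i}(\cE(-H))^*.
\end{equation}

By \eqref{ext} and the first vanishing in \eqref{vanish} we have
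$\HH^0(\cE(-H))=0$, hence $\HH^0(\cE(-tH))=0$ for all $t\ge1$. Then
$\HH^2(\cE(-H))=0$ by \eqref{dual}. Since $W$ has $g+3$ more points than
$\Gamma$, \eqref{numbers} gives:
\[
\chi(\cE(-H))=\chi(\cO_X(-H))+\chi(\cI_\Gamma(2H))-(g+3)=0.
\]
So $\cE(-H)$ has no cohomology, and by \eqref{dual} neither has $\cE(-2H)$.
Thus $\cE$ is Ulrich.

Finally, let $\varphi$ be an endomorphism of $\cE$. As $s$ is a section of
$\cI_W\cE$, so is $\varphi(s)$. Hence $\rho(\varphi(s))$ lies in
$\HH^0(\cI_W^2(3H))$, which is zero by \eqref{vanish}. This means that
$\varphi(s)=cs$ for some $c\in\bk$, so $\varphi-c$ factors through a map
$\cI_W(3H)\to\cE$. That map extends across $W$ to an element of
$\Hom_X(\cO_X(3H),\cE)=\HH^0(\cE(-3H))=0$. Therefore $\varphi=c$, and $\cE$ is
simple.
\end{proof}

\begin{rmk}\label{compare}
The point $o$ gives a linear relation on $\Gamma\cup Z$ whose terms at $Z$ are
zero. As in the proof of Lemma~\ref{serre}, it comes from an extension whose
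middle term is not locally free along $Z$, namely the kernel of the composition:
\[
\cO_X(H)\oplus\cO_X(2H)\to\cI_\Gamma(3H)\to\cO_Z(3H).
\]
So Lemma~\ref{move} can be read as smoothing an elementary modification. That
idea is the basis of \cite{Art}, has a gauge-theoretic forerunner in \cite{Tau},
and was applied to the present problem in \cite{Fae}. Here we modify a split
bundle at $g+3$ points at once, so no auxiliary bundle has to be built and
studied. The explicit scheme $S$ replaces the moduli space, and the second
vanishing of Lemma~\ref{points} replaces the theorems of both Mukai and
Artamkin.
\end{rmk}

\begin{rmk}
For an integral quartic in $\mathbb P^3$, the set $\Gamma$ consists of $8$ points
on a plane conic and $Z$ consists of $6$ general points. The map $\Phi$ goes
from a variety of dimension $30$ to a vector space of dimension $20$. Its zero
fibre has dimension $10$ at $o$, whereas the complete intersections, with their
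relations, account for $9$ parameters. The remaining direction leads to sets of
$14$ points of the kind considered in \cite{CKM}.
\end{rmk}

\end{document}
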